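\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{An Exact Criterion for the Quantum Wong--Zakai Limit\\
with Scattering and Unbounded Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum system is coupled to one channel of a Bose reservoir by emission, absorption and scattering. Its re-scaled evolution is shown to converge strongly to a Hudson--Parthasarathy evolution whenever the Laplace transform of the reservoir correlation has a finite limit at zero with positive real part. The two-level atom shows that this condition is necessary. Correlations need not decay, the scattering need not be small, and the system coefficients may be unbounded and noncommuting. For several channels and bounded coefficients, smallness of the scattering is replaced by the absence of two-particle bound states at zero energy. An example shows that the limit can fail when such a state is present.
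\end{abstract}

\section{Introduction}

A differential equation with a rapidly fluctuating input behaves, over long times, like a diffusion. This is the content of the theorems of Khasminskii [1] and of Wong and Zakai [2]. For open quantum systems the corresponding limit was established by Davies [3] for the reduced dynamics. Accardi, Frigerio and Lu [4] extended it to the joint evolution of system and reservoir, which converges to the solution of a quantum stochastic differential equation (QSDE) in the sense of Hudson and Parthasarathy [5].

Gough [6] included scattering of the reservoir quanta by considering
\begin{equation}
\dot U_t(\lambda)=-i\Upsilon_tU_t(\lambda),\qquad
\Upsilon_t=Ea_\lambda^\dag(t)a_\lambda(t)+Fa_\lambda^\dag(t)+F^\dag a_\lambda(t)+G, \tag{1.1}
\end{equation}
where $[a_\lambda(t),a_\lambda^\dag(s)]=\lambda^{-2}c((t-s)/\lambda^2)$. His Theorems 6.4 and 6.5 concern bounded system operators $E,F,G$ and an integrable correlation $c$. They state that $U_t(\lambda)$ and the Heisenberg evolutes converge weakly in matrix elements as $\lambda\to0$, to a limit determined by $\kappa=\int_0^\infty c(t)\,dt$.

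Uniform estimates of the Dyson series were given in [7], and the result was extended to several channels in [8]. Both papers need integrable correlations and small $E$. Strong convergence was obtained by Chebotarev [9] for commuting coefficients, and by Derezi\'nski and De Roeck [10] for $E=0$ and integrable correlations. The closest result to ours is that of Bouten, Gohm, Gough and Nurdin [11]. They obtain strong convergence for one channel and any bounded coefficients, when the noise is white noise smeared by a nonnegative smooth function of compact support, and they suggest that their method should extend to more channels. Unbounded couplings are treated in [12], where the pre-limit model must itself be Markovian, and in [13], where they commute with the system Hamiltonian. Reese [14] allows an unbounded system Hamiltonian and more general noises, with bounded couplings and exponential mixing.

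Our main result, Theorem 5.1, identifies exactly what (1.1) requires of the reservoir. It is the existence of the Abel limit
\begin{equation}
\kappa=\lim_{p\to0^+}\int_0^\infty e^{-pt}c(t)\,dt,\qquad \re\kappa>0. \tag{1.2}
\end{equation}
Under (1.2) alone the convergence is strong. It holds for all bounded coefficients and for a class of unbounded ones, defined by growth and Lyapunov inequalities, which includes nonlinear diffusions and Kerr oscillators with multi-photon loss. For \emph{every} form factor, (1.2) holds at almost every frequency of its absolutely continuous spectrum, and $c$ need not even tend to zero. With several channels there is a new obstruction. Theorem 6.1 removes the smallness of $E$ under a spectral condition, and Theorem 6.2 shows that some such condition is needed. As in [6], the reservoir is in a Fock representation and there is no fast system Hamiltonian. No rate of convergence is claimed.

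The proof compares both evolutions with a Milstein step [15], using perturbed test vectors in the manner of Kurtz [16]. The cancellation of the singular creation term, and the use of exponential vectors with operator-valued arguments, come from [9, 11]. Lyapunov inequalities are a standard tool for unbounded QSDEs [17, 18]. We add two devices. A rank-one correction of the modes makes the cancellation exact at each $\lambda$. Successive quanta are then placed on rapidly shrinking time scales by means of Gon\v{c}arov polynomials [19], so that the test vector can be truncated although the coefficients are unbounded.

\section{Quantum stochastic differential equations}

Let $\mathcal H_0$ be a separable initial space and $\mathcal H=\mathcal H_0\otimes\Gamma(L^2(\mathbb R))$, where $\Gamma$ denotes Bose Fock space. Exponential vectors are written $\Psi(f)$, and $A^{11}_t,A^{10}_t,A^{01}_t$ are the conservation, creation and annihilation processes. Inner products are linear on the right.

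Fix a self-adjoint $Q\geq1$ on $\mathcal H_0$. Put $\mathcal D=\bigcap_n\mathrm{Dom}\,Q^n$ and $\|\xi\|_n=\|Q^n\xi\|$, on $\mathcal H_0$ and on its tensor products with other Hilbert spaces. The symbol $C_n$ always denotes a positive sequence such that $\log C_n$ is bounded above by a polynomial in $n$. It may change from line to line.

\head{DEFINITION 2.1.} An operator $X:\mathcal D\to\mathcal D$ is \emph{tame} if $\|Xu\|_n\leq C_n\|u\|_{n+d}$ for some integer $d\geq 0$ and all integers $n\geq0$.

\bigskip

Tame operators form an algebra. For factors taken from a fixed finite set of them there is a $d$ with
\begin{equation}
\|X_1\cdots X_n\xi\|\leq C_n\|\xi\|_{nd}. \tag{2.1}
\end{equation}
We normalize $\re\kappa=\frac12$. If instead $\gamma=2\re\kappa>0$, replacing $a_\lambda,E,F$ by $\gamma^{-1/2}a_\lambda,\gamma E,\gamma^{1/2}F$ achieves this without changing (1.1).

\head{DEFINITION 2.2.} The triple $(E,F,G)$ is \emph{$\kappa$-regular} if the following hold, adjoints being understood on $\mathcal D$.

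(a) $E=E^\dag$, $G=G^\dag$, $F$ and $F^\dag$ are tame, and $1+i\kappa E$ has a tame inverse $R$.

(b) For $z\in\mathbb C$ put
\begin{equation}
M_z=-iR(F+Ez),\qquad K_z=-iG-iF^\dag(z+\kappa M_z). \tag{2.2}
\end{equation}
For each $z$ and each $n\geq0$ there is a constant $C(n,z)$ such that
\begin{equation}
2\re\langle Q^nu,Q^nK_zu\rangle+\|(M_z+z)u\|_n^2\leq C(n,z)\|u\|_n^2,\qquad u\in\mathcal D. \tag{2.3}
\end{equation}

Every bounded triple with $E,G$ self-adjoint is $\kappa$-regular, with $Q=1$. Unbounded examples are given in Section 5. The limit equation will be
\begin{equation}
dU_t=\left\{-iRE\,dA^{11}_t-iRF\,dA^{10}_t-iF^\dag R\,dA^{01}_t-(iG+\kappa F^\dag RF)\,dt\right\}U_t, \tag{2.4}
\end{equation}
with $U_0=1$. Its scattering and coupling operators are $W=(1-i\kappa^*E)R$ and $L=-iRF$, as in [6].

Let $u\in\mathcal D$ and let $f$ be a step function of compact support. Applied to $u\otimes\Psi(f)$, equation (2.4) reads $d\psi_t=\{M_{f(t)}dA^{10}_t+K_{f(t)}dt\}\psi_t$. By adaptedness
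\[
\psi_t=\Psi(f\chi_{(-\infty,0)})\otimes y_t\otimes\Psi(f\chi_{[t,\infty)}).
\]
When Fock space is identified with the $L^2$ space of a Wiener process $B_t$, the equation becomes the classical It\^o equation
\begin{equation}
dy_t=K_{f(t)}y_t\,dt+(M_{f(t)}+f(t))y_t\,dB_t,\qquad y_0=u. \tag{2.5}
\end{equation}
By the \emph{solution} of (2.4) we mean bounded operators $U_t$ with $U_t(u\otimes\Psi(f))=\psi_t$, where $y_t$ is supplied by the next lemma. For bounded coefficients this is the unitary process of [5]. In general its existence is part of Theorem 5.1.

\head{LEMMA 2.3.} For a $\kappa$-regular triple, (2.5) has a unique solution with every $\|y_t\|_n$ locally bounded. If $f=z$ on $(s,s+\tau)\subset[0,T]$, then
\begin{equation}
\|\psi_{s+\tau}-Z\psi_s\|\leq C\tau^{3/2},\qquad Z=1+\tau K_z+M_z\Delta+\tfrac12M_z^2\Delta^2, \tag{2.6}
\end{equation}
where $\Delta=A^\dag(\chi_{[s,s+\tau]})$ and $C$ does not depend on $s,\tau$.

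\bigskip

\begin{proof}
Compress the coefficients of (2.5) and the initial value by the spectral projection $\Pi_r=\chi_{[1,r]}(Q)$. The coefficients become bounded and still satisfy (2.3). By It\^o's formula and Gronwall's inequality, the solutions $y^r$ are bounded on $[0,T]$ in each norm $\|\cdot\|_n$, uniformly in $r$. They therefore solve (2.5) up to drift and diffusion terms which are $O(1/r)$ in each norm. The same estimate applied to $y^r-y^{r'}$ shows that $y^r$ is Cauchy in each norm, and the limit solves (2.5). Uniqueness follows from (2.3) with $n=0$.

Put $X=M_z+z$. For $s\leq t\leq s+\tau$, the It\^o isometry gives $y_t-y_s=O(\tau^{1/2})$ in each norm. Substitution in (2.5) gives $y_t-y_s-(B_t-B_s)Xy_s=O(\tau)$. A second substitution gives, in Fock notation,
\[
y_{s+\tau}=(1+\tau K_z+X\Delta+\tfrac12X^2\Delta^2)\,y_s\otimes\Psi(0)+O(\tau^{3/2}).
\]
Since $\Psi(z\chi_{[s,s+\tau]})=e^{z\Delta}\Psi(0)$, the vector $Z(y_s\otimes\Psi(z\chi_{[s,s+\tau]}))$ has the same expansion.
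\end{proof}

\section{Pre-limit noises and collective vectors}

Let $S(t)=e^{i\Omega t}$ be a strongly continuous unitary group on a Hilbert space $\mathcal K$, and let $g\in\mathcal K$ be arbitrary, with spectral measure $\mu$. Set
\[
c(t)=\langle S(t)g,g\rangle,\qquad \tilde c(p)=\int_0^\infty e^{-pt}c(t)\,dt=\int\frac{\mu(d\omega)}{p+i\omega}\quad(\re p>0).
\]
For $0<\lambda\leq1$ put $g_t=\lambda^{-1}S(t/\lambda^2)g$ and $a_\lambda(t)=A(g_t)$. Then $\langle g_t,g_s\rangle=c_\lambda(t-s)$, where $c_\lambda(t)=\lambda^{-2}c(t/\lambda^2)$. Let $\mathcal S$ be the space of compactly supported functions of bounded variation, and let $J_\lambda f=\int f(t)g_t\,dt$ for $f\in\mathcal S$.

\head{LEMMA 3.1.} Assume (1.2) with $\re\kappa=\frac12$. Then, as $\lambda\to0$:

(i) $\langle J_\lambda f,J_\lambda h\rangle\to\langle f,h\rangle$ for $f,h\in\mathcal S$. Also $\|J_\lambda f\|\leq C(\|f\|_{L^1}+\mathrm{Var}\,f)$ uniformly in $\lambda$.

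(ii) $\int_0^\infty c_\lambda\theta\to\kappa\theta(0)$ and $\int_{\mathbb R}c_\lambda\theta\to\theta(0)$, uniformly for $\theta$ in compact subsets of $C_c^\infty(\mathbb R)$.

\bigskip

\begin{proof}
Let $\mu_\lambda(\cdot)=\lambda^{-2}\mu(\lambda^2\,\cdot)$. The functions $\tilde c(\lambda^2p)=\int(p+i\omega)^{-1}\mu_\lambda(d\omega)$ have positive real part and tend to $\kappa$ for $p>0$. By Vitali's theorem they do so for all $\re p>0$. The measures $\mu_\lambda/(1+\omega^2)$ have bounded mass $\re\tilde c(\lambda^2)$. Any weak limit of them on $\mathbb R\cup\{\infty\}$ represents the constant harmonic function $\frac12$. By uniqueness of the Herglotz representation it equals $d\omega/(2\pi(1+\omega^2))$, and it has no mass at infinity. Hence
\begin{equation}
\int q\,d\mu_\lambda\to\frac1{2\pi}\int q\,d\omega\qquad\text{for continuous }q=O(\omega^{-2}). \tag{3.1}
\end{equation}
Write $\hat f(\omega)=\int e^{i\omega t}f(t)\,dt$. Part (i) follows from $\langle J_\lambda f,J_\lambda h\rangle=\int\hat f^*\hat h\,d\mu_\lambda$ and $(1+|\omega|)|\hat f(\omega)|\leq\|f\|_{L^1}+\mathrm{Var}\,f$.

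For (ii), put $h(t)=(\theta(t)-\theta(0)e^{-t})\chi_{(0,\infty)}(t)$. This function is continuous, $h(0)=0$, and $\hat h=O(\omega^{-2})$. By (3.1) and Fourier inversion,
\[
\int_0^\infty c_\lambda\theta=\theta(0)\tilde c(\lambda^2)+\int\hat h(-\omega)\mu_\lambda(d\omega)\to\kappa\theta(0).
\]
The negative half-line contributes $\kappa^*\theta(0)$. Uniformity follows from the Banach--Steinhaus theorem.
\end{proof}

Let $\mathcal E$ be the span of the vectors $u\otimes\Psi(f)$ with $u\in\mathcal H_0$ and $f\in\mathcal S$. The collective vectors of [4, 6] are given by the linear map $I_\lambda(u\otimes\Psi(f))=u\otimes\Psi(J_\lambda f)$ on $\mathcal E$.

\head{DEFINITION 3.2.} Vectors $\xi_\lambda\in\mathcal H_0\otimes\Gamma(\mathcal K)$ \emph{converge} to $\xi\in\mathcal H$ if $\|\xi_\lambda-I_\lambda\zeta\|\to\|\xi-\zeta\|$ for all $\zeta\in\mathcal E$. Uniformly bounded operators $X(\lambda)$ \emph{converge strongly} to a bounded $X$ if $X(\lambda)I_\lambda\zeta$ converges to $X\zeta$ for all $\zeta\in\mathcal E$.

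\bigskip

Assume (1.2). Let $\mathcal X$ be the Banach space of bounded families $(\xi_\lambda)$, with norm $\limsup_{\lambda\to0}\|\xi_\lambda\|$, modulo families of norm zero. By Lemma 3.1(i), the map $\zeta\mapsto(I_\lambda\zeta)$ extends to a linear isometry $I:\mathcal H\to\mathcal X$. Convergence of vectors means $(\xi_\lambda)=I\xi$. Strong convergence means $\mathbf XI=IX$, where $\mathbf X$ is the operator induced on $\mathcal X$. It therefore passes to products and implies convergence of matrix elements. For the smeared white noises of [11] it is ordinary strong convergence, after a unitary dilation of the line.

We shall work with vectors of the form
\begin{equation}
u\otimes A^\dag(v_1)\cdots A^\dag(v_n)\Psi(v_0). \tag{3.2}
\end{equation}
If $v_j-J_\lambda f_j\to0$ for each $j$, they converge to the same expression in the $f_j$. Indeed, all inner products between such vectors are continuous functions of one-particle inner products. From $(m+n)!/m!\leq2^{m+n}n!$ we also have
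\begin{equation}
\|A^\dag(v_1)\cdots A^\dag(v_n)\Psi(v_0)\|\leq\sqrt{2^nn!}\;e^{\|v_0\|^2}\|v_1\|\cdots\|v_n\|. \tag{3.3}
\end{equation}

The operator $\lambda^{-2}d\Gamma(\Omega)+\Upsilon_0$ is symmetric on the span of the vectors (3.2) with $u\in\mathcal D$ and $v_j\in\mathrm{Dom}\,\Omega$. We suppose that it has a self-adjoint extension, let $H_\lambda$ be \emph{any} such extension, and interpret (1.1) by
\[
U_t(\lambda)=\Gamma(S(t/\lambda^2))\,e^{-itH_\lambda}.
\]
For bounded coefficients $H_\lambda$ exists and is unique, by Carleman's argument. The number-conserving part is essentially self-adjoint in each sector, so the sector components of a deficiency vector obey $\sum_{m\leq n}\|\xi_m\|^2\leq C\sqrt{n+1}\,\|\xi_n\|\|\xi_{n+1}\|$. Dividing by $\sqrt{n+1}$ and summing forces $\xi=0$.

Let $\Phi_t$ be a finite sum of vectors (3.2), where $u$ is a polynomial in $t$ with coefficients in $\mathcal D$, and the $v_j$ are $C^1$ paths in $\mathcal K$ with values in $\mathrm{Dom}\,\Omega$. The product rule gives
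\begin{equation}
U_\tau(\lambda)^\dag\Phi_\tau-\Phi_0=\int_0^\tau U_t(\lambda)^\dag\,(\dot\Phi_t+i\Upsilon_t\Phi_t)\,dt. \tag{3.4}
\end{equation}

\section{Asymptotic quantum stochastic limits; one time step}

We need a substitute for the sequence $x^n/n!$ which has a new variable at each degree. Up to normalization, the following are the Gon\v{c}arov polynomials evaluated at zero [19].

\head{LEMMA 4.1.} Define $P_n(x_1,\dots,x_n)$ by $P_0=1$ and
\begin{equation}
\sum_{j=0}^n\frac{(-x_n)^j}{j!}P_{n-j}=0\qquad(n\geq1). \tag{4.1}
\end{equation}
Then $\sum_k\partial_kP_n=P_{n-1}$, where $P_{-1}=0$. Moreover $P_n$ is a combination of monomials $x_{k_1}\cdots x_{k_n}$ with $j\leq k_j\leq n$, and the moduli of its coefficients sum to at most $2^n$.

\bigskip

\begin{proof}
Applying $\partial=\sum_k\partial_k$ to (4.1) gives $\sum_j\frac{(-x_n)^j}{j!}(\partial P_{n-j}-P_{n-j-1})=0$, so the first claim follows by induction. The others follow by induction from (4.1) and $\sum_{j\geq1}2^{-j}/j!<1$.
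\end{proof}

In particular $P_1=x_1$ and $P_2=x_1x_2-\frac12x_2^2$.

\head{THEOREM 4.2.} Assume (1.2) with $\re\kappa=\frac12$, and let $(E,F,G)$ be $\kappa$-regular. For each $z\in\mathbb C$ there are constants $C,m$ with the following property. Let $0<\tau\leq\frac12$ and $\xi=\Psi(z\chi_{[s,s+\tau]})\otimes\xi'$, where $\xi'\in\mathcal H_0\otimes\Gamma(L^2(\mathbb R\setminus[s,s+\tau]))$ and $\|\xi\|_m<\infty$. Then, with $Z$ as in (2.6),
\begin{equation}
\|\mathbf U_{s+\tau}\mathbf U_s^{-1}I\xi-IZ\xi\|\leq C\tau^{3/2}\|\xi\|_m. \tag{4.2}
\end{equation}

\begin{proof}
Write $M=M_z$ and $K=K_z$.

\emph{Part (i). Reductions.} Since $S(s/\lambda^2)J_\lambda f=J_\lambda f(\cdot-s)$, we may take $s=0$. By (2.1) and (3.3), $\|Z\xi\|\leq C\|\xi\|_{2d}$ for vectors of the stated form. Let $\Pi=\chi_{[1,1/\tau]}(Q)$. Then $\|(1-\Pi)\xi\|_{2d}\leq\tau^2\|\xi\|_{2d+2}$, so it suffices to treat $\xi=\Pi\xi$. By density we may further suppose that $\xi'$ is a finite sum
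\[
\xi'=\sum_ju_j\otimes\Psi(h_j),\qquad u_j=\Pi u_j,\quad h_j\in C_c^\infty(\mathbb R\setminus[0,\tau]).
\]
Take $0<\delta\leq\tau/2$ so small that all $h_j$ vanish on $[-2\delta,\tau+2\delta]$. Choose a smooth $\vartheta$ supported in this interval, with $0\leq\vartheta\leq1$ and $\vartheta=1$ on $[-\delta,\tau+\delta]$. Put $f_j=z\vartheta+h_j$ and
\[
\xi^\delta=\sum_ju_j\otimes\Psi(f_j)=\Psi(z\vartheta)\otimes\xi'.
\]
We shall let $\lambda\to0$ first and $\delta\to0$ afterwards. Throughout, $0\leq t\leq\tau$.

\emph{Part (ii). Corrected modes.} For small $\lambda$ define
\begin{equation}
w_{j,t}=J_\lambda f_j+\frac{z-\langle g_t,J_\lambda f_j\rangle}{\langle g_t,J_\lambda\vartheta\rangle}J_\lambda\vartheta,\qquad \zeta_t=\sum_ju_j\otimes\Psi(w_{j,t}). \tag{4.3}
\end{equation}
Then $a_\lambda(t)\zeta_t=z\zeta_t$ exactly. By Lemma 3.1(ii) the fraction tends to zero in $C^1[0,\tau]$. Hence $w_{j,t}-J_\lambda f_j$ and $\dot w_{j,t}$ tend to zero uniformly in $t$.

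Introduce the time scales
\[
\ell_1=\ell_2=\tau,\qquad \ell_n=\ell_1\cdots\ell_{n-2}\quad(n\geq3).
\]
Thus $\ell_n=\tau^{e_n}$, where $(e_n)=(1,1,1,2,3,5,8,\dots)$ grows exponentially. In particular $\sum_nC_n\ell_n^{1/2}<\infty$ for every sequence $C_n$ of the kind fixed in Section 2.

Fix a smooth $\theta$ supported in $[-3,3]$, with $0\leq\theta\leq1$ and $\theta=1$ on $[-2,2]$. Set
\[
b_{k,t}(x)=\vartheta(x)\,\theta\Big(\frac{t-x}{\ell_k}\Big),\qquad
\varphi_{k,t}=b_{k,t}\chi_{(-\infty,t]},\qquad \rho_{k,t}=(\partial_tb_{k,t})\chi_{(-\infty,t]}.
\]
With an absolute constant $C$,
\begin{equation}
\|\varphi_{k,t}\|\leq C\ell_k^{1/2},\qquad\|\rho_{k,t}\|\leq C\ell_k^{-1/2}. \tag{4.4}
\end{equation}
For $k=1,2$ we have $\varphi_{k,t}=\vartheta\chi_{(-\infty,t]}$ and $\rho_{k,t}=0$, because $\tau+2\delta\leq2\tau$. The pre-limit counterparts of these functions are
\[
\phi_{k,t}=J_\lambda\varphi_{k,t}+\epsilon_{k,t}J_\lambda b_{k,t},\qquad
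r_{k,t}=J_\lambda\rho_{k,t}+\partial_t(\epsilon_{k,t}J_\lambda b_{k,t}),
\]
where $\epsilon_{k,t}=(\kappa-\langle g_t,J_\lambda\varphi_{k,t}\rangle)/\langle g_t,J_\lambda b_{k,t}\rangle$. Since $b_{k,t}(t)=1$, they satisfy
\begin{equation}
\langle g_t,\phi_{k,t}\rangle=\kappa,\qquad\dot\phi_{k,t}=g_t+r_{k,t}. \tag{4.5}
\end{equation}
The vectors $w_{j,t}$ and $\phi_{k,t}$ lie in $\mathrm{Dom}\,\Omega$, as $\omega\hat f(\omega)$ is bounded for $f\in\mathcal S$. For fixed $k$, Lemma 3.1(ii) gives $\epsilon_{k,\cdot}\to0$ in $C^1[0,\tau]$. Hence
\begin{equation}
\phi_{k,t}-J_\lambda\varphi_{k,t}\to0,\qquad r_{k,t}-J_\lambda\rho_{k,t}\to0 \tag{4.6}
\end{equation}
uniformly in $t$.

Bounds uniform in $k$ come from scaling. If $3\ell_k\leq\delta$, the factor $\vartheta$ in $b_{k,t}$ may be dropped. With $\lambda'=\lambda\ell_k^{-1/2}$, the two inner products in $\epsilon_{k,t}$ are then $\int_0^\infty c_{\lambda'}\theta$ and $\int_{\mathbb R}c_{\lambda'}\theta$. So there is $\lambda_0\in(0,1]$ such that $\epsilon_{k,t}$ is defined, independent of $t$ and uniformly bounded for $\lambda'\leq\lambda_0$. Also
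\[
\|J_\lambda h((\cdot-t)/\ell_k)\|=\ell_k^{1/2}\|J_{\lambda'}h\|,\qquad h\in\mathcal S.
\]
Let $N=N(\lambda)$ be the largest index with $\ell_N\geq\lambda^2/\lambda_0^2$, so that $N\to\infty$. Apply Lemma 3.1(i), and use (4.6) for the finitely many $k$ with $3\ell_k>\delta$. For small $\lambda$ and all $k\leq N$ we obtain
\begin{equation}
\|\phi_{k,t}\|\leq C'\ell_k^{1/2},\qquad\|r_{k,t}\|\leq C'\ell_k^{-1/2},\qquad\|g_t\|\leq C'\ell_{N+1}^{-1/2}. \tag{4.7}
\end{equation}
Primed constants may depend on $\tau,\delta,\xi$, but not on $\lambda,k,t$.

\emph{Part (iii). The test vector.} Substitute the commuting operators $x_k=A^\dag(\phi_{k,t})$ into $P_n$, and put $D_n=\sum_kA^\dag(r_{k,t})\partial_kP_n$. Lemma 4.1 and (4.5) give
\[
[a_\lambda(t),P_n]=\kappa P_{n-1},\qquad\dot P_n=a_\lambda^\dag(t)P_{n-1}+D_n.
\]
Define
\[
\Phi_t=\sum_{n=0}^NP_nV_n\zeta_t,\qquad V_n=M^n(1+tK).
\]
Then $a_\lambda(t)\Phi_t=(z+\kappa M)\Phi_t-\kappa MP_NV_N\zeta_t$. The terms of $\dot\Phi_t$ which come from $a_\lambda^\dag(t)P_{n-1}$ sum to $a_\lambda^\dag(t)M(\Phi_t-P_NV_N\zeta_t)$. By (2.2),
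\begin{equation}
M+iE(z+\kappa M)+iF=0,\qquad iF^\dag(z+\kappa M)+iG=-K. \tag{4.8}
\end{equation}
The singular term $a^\dag_\lambda(t)\Phi_t$ therefore cancels, leaving
\begin{align}
\dot\Phi_t+i\Upsilon_t\Phi_t={}&\sum_{n=0}^N\left\{P_n(M^nK-KV_n)\zeta_t+D_nV_n\zeta_t+P_nV_n\dot\zeta_t\right\}\notag\\
&+i\left\{(F+Ez)a_\lambda^\dag(t)-\kappa F^\dag M\right\}P_NV_N\zeta_t. \tag{4.9}
\end{align}

\emph{Part (iv). The limit $\lambda\to0$.} The $\ell_k$ are nonincreasing. Thus Lemma 4.1, (3.3) and (4.7) give, for $w$ in a bounded set and $n\leq N$,
\begin{equation}
\begin{aligned}
\|P_n\Psi(w)\|&\leq C_n'(\ell_1\cdots\ell_n)^{1/2}=C'_n\ell_{n+2}^{1/2}&&(n\geq1),\\
\|D_n\Psi(w)\|&\leq C_n'\ell_n^{-1}(\ell_1\cdots\ell_n)^{1/2}=C_n'\ell_{n-1}^{1/2}&&(n\geq3).
\end{aligned} \tag{4.10}
\end{equation}
The vectors $D_1\Psi(w)$ and $D_2\Psi(w)$ tend to zero by (4.6). By (2.1), the system operators in (4.9) contribute only further factors $C_n'$. The same estimate with one more creator bounds the terms containing $\dot\zeta_t$, in total, by $C'\max_j\|\dot w_{j,t}\|\to0$. It bounds the last line of (4.9) by
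\[
C_N'(\ell_1\cdots\ell_N/\ell_{N+1})^{1/2}=C_N'\ell_N^{1/2}\to0.
\]

Let $\hat P_n,\hat D_n$ be the operators on $\mathcal H$ formed from $\varphi_{k,t},\rho_{k,t}$ in place of $\phi_{k,t},r_{k,t}$. By (4.6), each remaining term converges in the sense of Definition 3.2, and (4.10) supplies a summable majorant. So $\Phi_t$ converges to $\hat\Phi_t=\sum_{n\geq0}\hat P_nV_n\xi^\delta$. Dominated convergence in (3.4) yields
\begin{equation}
\|\mathbf U_\tau I\hat\Phi_0-I\hat\Phi_\tau\|\leq\int_0^\tau\sum_{n\geq0}\left\{\|\hat P_n(M^nK-KV_n)\xi^\delta\|+\|\hat D_nV_n\xi^\delta\|\right\}dt. \tag{4.11}
\end{equation}

\emph{Part (v). Uniform estimate of the limit.} The operators $\hat P_n,\hat D_n$ act only on the first factor of $\xi^\delta=\Psi(z\vartheta)\otimes\xi'$, and the system operators act only on the second. The norms in (4.11) therefore factorize. By (4.4), the bounds (4.10) hold for $\hat P_n\Psi(z\vartheta)$ and $\hat D_n\Psi(z\vartheta)$ with constants $C_n$ \emph{independent of $\tau,\delta,\xi$}. Note also that $\|\xi'\|_n\leq\|\xi\|_n$.

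For each fixed $j$ there are $C,m$, independent of $\tau$ and $\xi$, such that
\begin{equation}
\sum_{n\geq j}C_n\ell_n^{1/2}\|\xi\|_{(n+3)d}\leq C\ell_j^{1/2}\|\xi\|_m. \tag{4.12}
\end{equation}
To see this, choose $n_0$ with $e_n/4\geq(n+3)d+e_j/2$ for $n>n_0$. Since $\xi=\Pi\xi$ and $\tau\leq\frac12$, the $n$th term is then at most $C_n2^{-e_n/4}\ell_j^{1/2}\|\xi\|$, which is summable. The terms with $n\leq n_0$ are covered by $m=(n_0+3)d$.

In (4.11) the term $n=0$ is $t\|K^2\xi^\delta\|$, and $\hat D_1=\hat D_2=0$. By (4.12) with $j=2$, the right-hand side is at most $C\tau^{3/2}\|\xi\|_m$. By (4.12) with $j=5$, the sum of the terms $n\geq3$ of $\hat\Phi_\tau$ obeys the same bound.

Finally let $\delta\to0$. Each $\varphi_{k,0}$ tends to zero, so $\hat\Phi_0\to\xi$ by dominated convergence. The terms $n\leq2$ of $\hat\Phi_\tau$ tend to $(1+M\Delta+\frac12M^2\Delta^2)(1+\tau K)\xi$. This differs from $Z\xi$ by at most $C\tau^{3/2}\|\xi\|_{3d}$, and (4.2) follows.
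\end{proof}

\section{Asymptotic quantum stochastic limits. The convergence criterion}

\noindent\textbf{THEOREM 5.1.} Let $\Omega$ be self-adjoint on $\mathcal K$, let $g\in\mathcal K$, and let $\re\kappa=\frac12$. The following are equivalent.

(a) $\tilde c(p)\to\kappa$ as $p\to0^+$.

(b) For every $\kappa$-regular triple, every choice of the extensions $H_\lambda$ and every $t\geq0$, $U_t(\lambda)$ converges strongly to an isometry $U_t$, and $(U_t)$ is the solution of (2.4).

(c) For the two-level atom, with orthonormal basis $u_0,u_1$, $E=G=0$ and $F=|u_0\rangle\langle u_1|$, one has
\[
\langle u_1\otimes\Psi(0),U_t(\lambda)\,u_1\otimes\Psi(0)\rangle\to e^{-\kappa t}\qquad(t\geq0).
\]

\begin{proof}
Assume (a), and let $\psi_t$ be as in Lemma 2.3. Take a partition $(t_j)$ of $[0,t]$, of mesh at most $\frac12$, containing the jumps of $f$. Each $\psi_{t_j}$ has the form required by Theorem 4.2 on $[t_j,t_{j+1}]$. Its norms are bounded independently of the partition, and only finitely many values $z$ occur. The $\mathbf U_s$ are invertible isometries, so (2.6) and (4.2) give
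\[
\|\mathbf U_{t_{j+1}}^{-1}I\psi_{t_{j+1}}-\mathbf U_{t_j}^{-1}I\psi_{t_j}\|\leq C(t_{j+1}-t_j)^{3/2}.
\]
Summing and refining the partition, we find $\mathbf U_tI(u\otimes\Psi(f))=I\psi_t$. These initial vectors are total, and the range of $I$ is closed. Hence $U_t=I^{-1}\mathbf U_tI$ is a well-defined isometry of $\mathcal H$ which solves (2.4). This is (b).

For the two-level atom $K_0u_1=-\kappa u_1$, so (b) implies (c).

For that atom, $H_\lambda$ leaves $\mathbb Cu_1\oplus(u_0\otimes\mathcal K)$ invariant. Eliminating the second component from the resolvent equation shows that the amplitude in (c) has Laplace transform $(p+\tilde c(\lambda^2p))^{-1}$. If (c) holds, this tends to $(p+\kappa)^{-1}$ by dominated convergence. Taking $p=1$ gives (a).
\end{proof}

\noindent\textbf{THEOREM 5.2.} Assume (a), let $(E,F,G)$ be $\kappa$-regular, and let $x_0\in\mathcal B(\mathcal H_0)$. Then $X_t(\lambda)=U_t(\lambda)^\dag x_0U_t(\lambda)$ converges to $X_t=U_t^\dag x_0U_t$ in matrix elements. Suppose in addition that $(-E,-F,-G)$ is $\kappa^*$-regular, as it is for bounded coefficients. Then $U_t$ is unitary, and every finite product of such evolutes, at arbitrary nonnegative times, converges strongly.

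\bigskip

\begin{proof}
Inner products of convergent families converge, and $x_0$ commutes with $I$. This gives the first claim. For the second, apply Theorem 5.1 to $-H_\lambda$. Replacing $\Omega$ by $-\Omega$ changes $\kappa$ to $\kappa^*$ and reflects the test functions, so the range of $I$ is unchanged. This range is thus preserved by $e^{itH_\lambda}$, as well as by the free evolution, and hence by $\mathbf U_t^{-1}$. So $U_t$ is onto and $\mathbf U_t^{-1}I=IU_t^\dag$. Strong convergence passes to products.
\end{proof}

\noindent\textbf{Remarks}

i) The convergence in (b) is locally uniform in time, in the sense that $t$ may be replaced on the pre-limit side by any $t_\lambda\to t$. Let $\xi_\lambda$ converge to $\xi$ and put $\eta_\lambda=h^{-1}\int_0^he^{-isH_\lambda}\xi_\lambda\,ds$. Then $\|H_\lambda\eta_\lambda\|\leq2\|\xi_\lambda\|/h$. By (b) and strong continuity of the limit, $\limsup_\lambda\|\eta_\lambda-\xi_\lambda\|\to0$ as $h\to0$. Hence $\|(e^{-it_\lambda H_\lambda}-e^{-itH_\lambda})\xi_\lambda\|\to0$. The free evolution is handled in the same way.

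ii) Condition (1.2) holds if $\mu$ has a positive H\"older continuous density near zero. Elsewhere $\mu$ may have jumps in its density, atoms, or a singular continuous part. Each of these makes $c$ nonintegrable.

iii) Let $g$ be arbitrary and replace $\Omega$ by $\Omega-\omega_0$. By Fatou's theorem, for Lebesgue almost every $\omega_0$ the limit in (1.2) exists and has real part $\pi\frac{d\mu}{d\omega}(\omega_0)$. The stochastic limit therefore holds at almost every resonance frequency where this density is positive.

\head{Examples} Both of the following classes are preserved by the substitution in Theorem 5.2.

\head{Nonlinear oscillator:} Let $[b,b^\dag]=1$ and $Q=1+b^\dag b$. Let $F=b^m$, and let $E$ be a real polynomial in $b^\dag b$. Let $G$ be a real polynomial in $b^\dag b$ plus a symmetric polynomial of degree at most two in $b,b^\dag$. These operators are tame, and so is the bounded function $R$ of $b^\dag b$. Put $X=Q^{2n}$ and $X_+=(Q+m)^{2n}$, so that $LX=X_+L$. The left-hand side of (2.3) is the quadratic form of
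\[
i[G,X]-(L+zW)^\dag(X_+-X)(L+zW)+|z|^2X_+ .
\]
The middle term is nonpositive and the other two are bounded by multiples of $X$. So the triple is $\kappa$-regular for every $\kappa$ with $\re\kappa=\frac12$.

\head{Nonlinear diffusion:} On $L^2(\mathbb R)$ let $p_0=-i\,d/dx$ and $Q=(1+p_0^2)^{1/2}$. Take $\kappa=\frac12$, $E=0$, $F=\frac12(\sigma p_0+p_0\sigma)$ and $G=\frac12(vp_0+p_0v)$. Here $\sigma,v$ are real and $\|\sigma^{(n)}\|_\infty+\|v^{(n)}\|_\infty\leq C_n$, which allows every Gevrey class. Tameness follows from the Leibniz rule. We have $Q^nFQ^{-n}=F+F_0$ with $F_0$ a pseudodifferential operator of order zero, and likewise for $G$. As a form in $Q^nu$, the left-hand side of (2.3) is $\frac12[F,F_0-F_0^\dag]$ plus a bounded operator, and so is bounded. The limit (2.4) is the unitary form of the Stratonovich equation $dX=v(X)\,dt+\sigma(X)\circ dB$.

\section{Several channels}

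Take $g_1,\dots,g_\nu\in\mathcal K$, with re-scaled vectors $g_{\alpha,t}$ and fields $a_\alpha(t)=A(g_{\alpha,t})$. We may assume that the vectors $S(t)g_\alpha$ are total, since their complement does not interact. Summing over repeated Greek indices, let
\[
\Upsilon_t=E_{\alpha\beta}a_\alpha^\dag(t)a_\beta(t)+F_\alpha a_\alpha^\dag(t)+F_\alpha^\dag a_\alpha(t)+G.
\]
The coefficients are now bounded, and $G$ and the matrix $E$ are self-adjoint. For the matrix $c_{\alpha\beta}(t)=\langle S(t)g_\alpha,g_\beta\rangle$ assume
\begin{equation}
\int_{\mathbb R}(1+|t|)^{1/2}\|c(t)\|\,dt<\infty,\qquad\kappa=\int_0^\infty c(t)\,dt,\qquad\kappa+\kappa^\dag=1. \tag{6.1}
\end{equation}
Put $J_\lambda f=\int f_\alpha(t)g_{\alpha,t}\,dt$. Then $J_\lambda^\dag J_\lambda$ is convolution by $c_\lambda$ on $L^2(\mathbb R;\mathbb C^\nu)$. It is uniformly bounded and tends strongly to $1$, so Definition 3.2 and the isometry $I$ carry over.

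Since $\kappa^{-1}$ has positive definite real part, $R=(1+iE\kappa)^{-1}$ exists. For $z\in\mathbb C^\nu$, (2.2) defines a column $M_z$ and an operator $K_z$, and (4.8) still holds. Both are affine in $z$. They therefore determine a QSDE with bounded coefficients, whose action on $u\otimes\Psi(f)$ is
\begin{equation}
d\psi_t=\{(M_{f(t)})_\alpha\,dA_\alpha^\dag(t)+K_{f(t)}\,dt\}\psi_t. \tag{6.2}
\end{equation}
This is the limit equation of [8]. Let $h_n$ be the restriction of $d\Gamma(\Omega)+E_{\alpha\beta}A^\dag(g_\alpha)A(g_\beta)$ to the $n$-particle sector of $\mathcal H_0\otimes\Gamma(\mathcal K)$.

\head{THEOREM 6.1.} Assume (6.1). If $\ker h_2=0$, then $U_t(\lambda)$ converges strongly to the solution of (6.2). The condition $\ker h_2=0$ holds for every $E$ if the spectral density matrix $\hat c(\omega)$ is invertible for all real $\omega$. It also holds if $\|E\|\int_0^\infty\|c(t)\|\,dt<1$.

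\bigskip

\begin{proof}
\emph{Part (i). The test vector.} Let $\mathcal N$ be the number operator. Fix $z$ and a small $\tau$, and take $\xi,\vartheta,\xi^\delta$ as in Theorem 4.2, with $Q=1$. Define $w_{j,t}$ and $\zeta_t$ as in (4.3), correcting with one copy of $\vartheta$ in each channel. The denominator becomes a matrix tending to $1$, and $a_\alpha(t)\zeta_t=z_\alpha\zeta_t$.

For a scalar kernel $B$, the uniform bound on $J_\lambda$ and the inequality used for (3.3) give
\begin{equation}
\Big\|2^{\mathcal N}\!\int B(s)\,a^\dag_{\alpha_1}(s_1)\cdots a^\dag_{\alpha_n}(s_n)\,d^ns\;\zeta\Big\|\leq C^n\sqrt{n!}\,\|B\|_{L^2}\|4^{\mathcal N}\zeta\|. \tag{6.3}
\end{equation}
Sizes of operators below refer to this pair of norms. Let $T_{t,s}$ be the time-ordered exponential of $\int_s^t\vartheta(x)M_\alpha a^\dag_\alpha(x)\,dx$, and let $T_t=T_{t,-2\delta}$. By (6.3) its $n$th term is bounded by $(C\sqrt\tau)^n$. So the series converges for small $\tau$, and $T_t-1=O(\sqrt\tau)$.

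Put $\Phi_t=T_t(1+tK)\zeta_t$. Each term of this series lies in the domain of $d\Gamma(\Omega)$, because the free evolution translates the smooth cutoff and the upper limit of integration. Thus (3.4) holds for the partial sums, and by (6.3) for $\Phi_t$. Writing $Y_\beta=[a_\beta(t),T_t]-(\kappa M)_\beta T_t$, we get from (4.8)
\begin{align}
\dot\Phi_t+i\Upsilon_t\Phi_t={}&\{T_tK-KT_t(1+tK)\}\zeta_t+T_t(1+tK)\dot\zeta_t\notag\\
&+i\{a_\alpha^\dag(t)E_{\alpha\beta}+F_\beta^\dag\}Y_\beta(1+tK)\zeta_t. \tag{6.4}
\end{align}

\emph{Part (ii). The remainder.} Let $q(x)=\int_x^\infty c(t)\,dt$. By (6.1) and Minkowski's inequality, $q\in L^2(0,\infty)$. We have
\[
[a_\beta(t),T_t]=\int_{-2\delta}^t(c_\lambda)_{\beta\gamma}(t-s)\,\vartheta(s)\,T_{t,s}M_\gamma T_s\,ds.
\]
Integration by parts gives
\[
Y_\beta=-\int_{-2\delta}^tq_{\beta\gamma}\Big(\frac{t-s}{\lambda^2}\Big)\,T_{t,s}\left\{\vartheta'(s)M_\gamma+\vartheta(s)^2[M_\gamma,M_\sigma]a^\dag_\sigma(s)\right\}T_s\,ds.
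\]
As a function of $s$, the factor $q((t-s)/\lambda^2)$ has $L^2$ norm at most $\lambda\|q\|_{L^2}$, and $L^2$ norm $o(\lambda)$ on $s\leq-\delta$. The contribution of $\vartheta'$ is therefore $o(\lambda)$. In the other contribution, the kernels with $n+1$ creators have total $L^2$ norm at most $\lambda(n+1)C^{n+1}\sqrt{\tau^n/n!}$. By (6.3), the terms with $n\geq1$ sum to $O(\lambda\sqrt\tau)$, uniformly in $\delta$. The term $n=0$ is $O(\lambda)$. In it, at a cost $o(\lambda)$, we may replace $\vartheta^2$ by $1$ and the lower limit by $-\infty$.

Since $\|a^\dag_\alpha(t)\zeta\|\leq C\lambda^{-1}\|2^{\mathcal N}\zeta\|$, equation (6.4) becomes
\begin{equation}
\dot\Phi_t+i\Upsilon_t\Phi_t=\sum_j\Theta_{j,t}\eta_j+O(\sqrt\tau)\|4^{\mathcal N}\xi^\delta\|+o(1), \tag{6.5}
\end{equation}
uniformly in $t$. Here $\Theta_{j,t}=e^{A^\dag(w_{j,t})}\Gamma(S(t/\lambda^2))$, and the $\eta_j$ are two-particle vectors independent of $\lambda$:
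\[
\eta_j=-iE_{\alpha\beta}[M_\gamma,M_\sigma]u_j\otimes A^\dag(g_\alpha)A^\dag\Big(\int_0^\infty q_{\beta\gamma}(x)S(-x)g_\sigma\,dx\Big)\Psi(0).
\]
The integral is defined through the bounded map $J_1$.

\emph{Part (iii). Averaging.} Let $\eta$ belong to the algebraic two-particle domain over $\mathrm{Dom}\,\Omega$, which is a core for $h_2$. Since $\langle g_{\alpha,t},w_{j,t}\rangle=z_\alpha$,
\[
(\partial_t+i\Upsilon_t)\lambda^2\Theta_{j,t}\eta=i\Theta_{j,t}h_2\eta+O(\lambda).
\]
So (3.4) gives $\int_0^\tau U_t(\lambda)^\dag\Theta_{j,t}h_2\eta\,dt\to0$. If $\ker h_2=0$, these vectors $h_2\eta$ are dense in the two-particle sector, on which the $\Theta_{j,t}$ are uniformly bounded. The first term of (6.5) then contributes nothing to (3.4) in the limit.

The vectors $\Phi_0,\Phi_\tau$ converge to their white noise analogues, as one sees from (6.3) on approximating the kernels by sums of products. Letting $\lambda\to0$ and then $\delta\to0$, we obtain
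\[
\|\mathbf U_\tau I\xi-I\hat T(1+\tau K)\xi\|\leq C\tau^{3/2}\|4^{\mathcal N}\xi\|,
\]
where $\hat T$ is the ordered exponential of $M_\alpha dA_\alpha^\dag$ over $[0,\tau]$. By density this holds for all $\xi=\Psi(z\chi_{[0,\tau]})\otimes\xi'$ with finite right-hand side.

The norms $\|4^{\mathcal N}\psi_t\|$ are locally bounded, because $4^{\mathcal N}y_t$ solves the analogue of (2.5) with the diffusion coefficients multiplied by $4$. Also, $\hat T$ applied to $\Psi(z\chi_{[0,\tau]})$ is the ordered exponential of $(M+z)_\alpha dA^\dag_\alpha$ applied to the vacuum. The expansion in Lemma 2.3 thus gives (2.6) with $\hat T(1+\tau K)$, translated to $[s,s+\tau]$, in place of $Z$. Summation over a partition, as in Theorem 5.1, proves convergence.

\emph{Part (iv). The kernel of $h_2$.} Let $h_2\eta=0$, $x_\alpha=A(g_\alpha)\eta$ and $y=Ex$. For $v\in\mathrm{Dom}\,\Omega$, the commutation relations give
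\[
\frac d{dt}e^{-ith_1}A(S(t)v)\eta=i\langle S(t)v,g_\beta\rangle e^{-ith_1}y_\beta.
\]
The integrated form extends by continuity to $v=g_\alpha$. By (6.1), $S(t)g_\alpha\to0$ weakly, so $A(S(t)g_\alpha)\eta\to0$ as $t\to\infty$. Therefore
\[
x=-i\int_0^\infty c(t)e^{-ith_1}y\,dt.
\]
Under the smallness assumption this forces $x=y=0$. In general $\langle y,x\rangle$ is real, whence $\langle y,\hat c(-h_1)y\rangle=0$. If the nonnegative matrix $\hat c(\omega)$ is everywhere invertible, again $y=0$. In either case $e^{-ith_1}A(S(t)g_\alpha)\eta$ is constant, and so vanishes for all real $t$. Totality of the $S(t)g_\alpha$ gives $\eta=0$.
\end{proof}

The spectral condition cannot be omitted, even when the noises are moving averages of white noise.

\head{THEOREM 6.2.} Take two independent channels, each with correlation $c(t)=\max(1-|t|,0)$. Let $\mathcal H_0=\mathbb C^3$, with orthonormal basis $u_0,u_1,u_2$, and let
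\[
E=\mathrm{diag}(2\pi,-2\pi),\qquad F_1=|u_1\rangle\langle u_2|,\qquad F_2=|u_0\rangle\langle u_1|,\qquad G=0.
\]
Then (6.1) holds, but the vacuum expectations of $U_t(\lambda)$ do not converge to a semigroup $e^{tK}$. In particular, $U_t(\lambda)$ does not converge, even in matrix elements, to the solution of any QSDE with constant coefficients on $\mathcal H_0$.

\bigskip

\begin{proof}
The scattering terms replace the one-particle Hamiltonians of the two channels by $\Omega\pm2\pi|g\rangle\langle g|$. Let $\mu_\pm$ be the corresponding spectral measures of $g$, which have mass one. By the resolvent identity, their transforms $\tilde c_\pm(p)=\int(p+i\omega)^{-1}\mu_\pm(d\omega)$ are
\[
\tilde c_\pm=\frac{\tilde c}{1\pm2\pi i\tilde c},\qquad\tilde c(p)=\frac1p-\frac{1-e^{-p}}{p^2}.
\]
They have poles at $p=\mp2\pi i$, so $\mu_\pm$ has an atom at $\pm2\pi$. Since $\tilde c(0)=\frac12$, both are analytic on some disc $|p|\leq2r$ with $0<r<\pi$.

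The subspace $\mathbb Cu_2\oplus(u_1\otimes\mathcal K_1)\oplus(u_0\otimes\mathcal K_1\otimes\mathcal K_2)$ is invariant, where $\mathcal K_\alpha$ is the one-particle space of channel $\alpha$. Hence the vacuum expectation of $U_t(\lambda)$ multiplies $u_2$ by a scalar. Eliminating the last two components from the resolvent equation, this scalar has Laplace transform $(p+\Sigma_\lambda(p))^{-1}$, where, with $\varepsilon=\lambda^2$,
\[
\Sigma_\lambda(p)=\int\frac{\mu_+(d\omega)}{\varepsilon p+i\omega+\varepsilon\tilde c_-(\varepsilon p+i\omega)}.
\]
Convergence to a semigroup would force $\Sigma_\lambda(p)$ to tend to a constant independent of $p>0$.

Fix $p>2/r$, and subtract $\tilde c_+(\varepsilon p)=\int(\varepsilon p+i\omega)^{-1}\mu_+(d\omega)$ from $\Sigma_\lambda(p)$. On $|\omega|\leq r$, the measure $\mu_+$ has a continuous density $\varrho$, and $\tilde c_-$ is bounded with nonnegative real part. Substitute $\omega=\varepsilon y$. By dominated convergence, this part of the difference tends to
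\[
-\varrho(0)\,\tilde c_-(0)\int_{\mathbb R}\frac{dy}{(p+iy)(p+\tilde c_-(0)+iy)}=0,
\]
since both poles lie in the same half-plane. On $|\omega|>r$, the quantity $\varepsilon\tilde c_-(\varepsilon p+i\omega)$ has modulus at most $1/p<r/2$ and tends to $\mu_-(\{-\omega\})/p$. Dominated convergence now gives
\[
\lim_{\lambda\to0}\Sigma_\lambda(p)=\tilde c_+(0)+\sum_{|\omega|>r}\mu_+(\{\omega\})\left\{\frac1{i\omega+\mu_-(\{-\omega\})/p}-\frac1{i\omega}\right\}.
\]
Every summand has nonnegative real part, and the one at $\omega=2\pi$ has positive real part. The sum tends to zero as $p\to\infty$. The limit is therefore not constant.
\end{proof}

\noindent\textbf{Remark} In this example the system creates a bound pair of quanta with opposite energies. The vectors $\eta_j$ in (6.5) show that the amplitude for doing so involves the commutators $[M_\gamma,M_\sigma]$. With one channel these vanish, which explains why Theorem 5.1 needs no spectral condition beyond (1.2).

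\bigskip

\noindent REFERENCES

\medskip

[1] R. Z. Khasminskii: Theory Probab. Appl. 11 (1966), 390--406.

[2] E. Wong and M. Zakai: Int. J. Eng. Sci. 3 (1965), 213--229.

[3] E. B. Davies: Commun. Math. Phys. 39 (1974), 91--110.

[4] L. Accardi, A. Frigerio and Y. G. Lu: Commun. Math. Phys. 131 (1990), 537--570.

[5] R. L. Hudson and K. R. Parthasarathy: Commun. Math. Phys. 93 (1984), 301--323.

[6] J. Gough: Asymptotic stochastic transformations for nonlinear quantum dynamical systems, Rep. Math. Phys. 44 (1999), 313--338; posted on arXiv in December 2012.

[7] J. Gough: Quantum flows as Markovian limit of emission, absorption and scattering interactions, Commun. Math. Phys. 254 (2005), 489--512.

[8] J. Gough: Quantum Stratonovich calculus and the quantum Wong--Zakai theorem, J. Math. Phys. 47 (2006), 113509; arXiv:math-ph/0511046.

[9] A. M. Chebotarev: Math. Notes 61 (1997), 510--518.

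[10] J. Derezi\'nski and W. De Roeck: Extended weak coupling limit for Pauli--Fierz operators, Commun. Math. Phys. 279 (2008), 1--30.

[11] L. Bouten, R. Gohm, J. Gough and H. Nurdin: A Trotter--Kato theorem for quantum Markov limits, arXiv:1409.2260.

[12] L. Bouten, R. van Handel and A. Silberfarb: Approximation and limit theorems for quantum stochastic models with unbounded coefficients, J. Funct. Anal. 254 (2008), 3123--3147.

[13] I. Lopatin and A. Pechen: Weak coupling limit for quantum systems with unbounded weakly commuting system operators, J. Math. Phys. 66 (2025), 042101.

[14] T. J. Reese: The quantum stochastic limit for non-Markovian driving processes, arXiv:2611.06202.

[15] G. N. Milstein: Approximate integration of stochastic differential equations, Theory Probab. Appl. 19 (1975), 557--562.

[16] T. G. Kurtz: J. Funct. Anal. 12 (1973), 55--67.

[17] A. M. Chebotarev and F. Fagnola: J. Funct. Anal. 153 (1998), 382--404.

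[18] C. M. Mora and R. Rebolledo: Ann. Appl. Probab. 18 (2008), 591--619.

[19] J. P. S. Kung and C. Yan: Gon\v{c}arov polynomials and parking functions, J. Combin. Theory Ser. A 102 (2003), 16--37.

\end{document}
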